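\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,mathtools}

\numberwithin{equation}{section}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newcommand{\I}[1]{{\mathds{1}}_{#1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}

\title{Short proofs of decoupling and connectivity decay
for the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give shorter proofs of the two theorems of Popov and R\'ath on the
Gaussian free field on~$\Z^d$, $d\geq 3$. Their conditional decoupling
inequality is read off from one chain of pointwise inequalities. Their
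connectivity bound for excursion sets, with a better logarithmic
correction for $d=3$, is obtained from a Laplace transform that is almost
submultiplicative, so that the multiscale sprinkling argument is replaced
by a telescoping sum.
\\[.2cm]\textbf{Keywords:} Gaussian free field, decoupling, percolation,
Gaussian interpolation
\\[.2cm]\textbf{AMS subject classifications:} 60K35, 60G15, 82B43.
\end{abstract}

\section{Conditional and multiplicative decoupling}
\label{s_decoupling}

Fix $d\geq 3$. Let $P_x$ be the law of the simple random walk $(X_n)$
on~$\Z^d$ started at~$x$, and let $g(\cdot,\cdot)$ be its Green function.
Under~$\IP$, let $\phi=(\phi_x)_{x\in\Z^d}$ be the Gaussian free field
(GFF), that is, the centered Gaussian field with covariance~$g$. We use
$\|\cdot\|$ and $\dist$ for the Euclidean norm and distance. By
\cite[Theorem~1.5.4]{lawler}, there is a constant $C_g=C_g(d)$ such that
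\begin{equation}
\label{green}
 g_s:=\sup_{\|y\|\geq s} g(0,y)\leq C_g\, s^{2-d}, \qquad s\geq 1 .
\end{equation}

All functions on $\R^{\Z^d}$ below are measurable. Such a function is
\emph{supported on}~$K$ if it depends only on the restriction $\eta_K$ of
its argument~$\eta$, and \emph{increasing} if it is nondecreasing in the
coordinatewise order. For $a\in\R$, the configuration $\eta+a$ is obtained
by adding~$a$ to every coordinate of~$\eta$.

Let $K_1,K_2\subset\Z^d$ be disjoint, with $K_1$ finite, and let
$H=\min\{n\geq 0: X_n\in K_1\}$. The harmonic extension of $\phi_{K_1}$,
and the event that it is small on~$K_2$, are given by
\[
 \xi_x=\sum_{y\in K_1}P_x[H<\infty,\,X_H=y]\,\phi_y,
 \qquad
 G_\delta=\Big\{\sup_{x\in K_2}|\xi_x|\leq\frac{\delta}{2}\Big\}.
\]
Both are determined by $\phi_{K_1}$. The main result of Popov and
R\'ath is the following.

\begin{theo}[{\cite[Theorem~1.2]{PR}}]
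\label{t_cond}
Let $f_2:\R^{\Z^d}\to[0,1]$ be an increasing function supported on~$K_2$,
and let $\delta>0$. Then, almost surely on~$G_\delta$,
\begin{equation}
\label{cond}
 \IE f_2(\phi-\delta)-\IP[G_\delta^c]
 \leq \IE\big(f_2(\phi)\mid\phi_{K_1}\big)
 \leq \IE f_2(\phi+\delta)+\IP[G_\delta^c].
\end{equation}
\end{theo}

For completeness, we also derive the unconditional form and the bound on
the error term, which are Corollary~1.3 and Proposition~1.4 of~\cite{PR}.

\begin{cor}
\label{c_uncond}
If, in addition, $f_1:\R^{\Z^d}\to[0,1]$ is supported on~$K_1$, then
\[
 \IE f_1(\phi)\,\IE f_2(\phi-\delta)-2\IP[G_\delta^c]
 \leq \IE f_1(\phi)f_2(\phi)
 \leq \IE f_1(\phi)\,\IE f_2(\phi+\delta)+2\IP[G_\delta^c].
\]
Moreover, if a finite set~$S$ with $\dist(S,K_1)\geq s>0$ meets every
nearest-neighbor path from $K_2$ to~$K_1$, then
$\IP[G_\delta^c]\leq 2|S|\exp(-\delta^2/(8g_s))$.
\end{cor}

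\begin{rmk}
The proof of Theorem~\ref{t_cond} in~\cite{PR}, followed also
in~\cite[Theorem~3.1]{CN}, introduces an independent copy of~$\xi$ and a
second good event, splits the conditional expectation in two, and
estimates the pieces. Our proof keeps the decomposition
$\phi=(\phi-\xi)+\xi$ and needs none of these steps: it compares $\xi$
with the constants $\pm\delta/2$. Comparisons of this kind are familiar
from unconditional decoupling, see \cite[Proposition~2.2]{RS} and
\cite[Proposition~1.12]{Mui}.
\end{rmk}

The larger simplification concerns the other theorem of~\cite{PR}, on
connectivity decay. For it we use, in place of all of the above, an
inequality with no sprinkling and no additive error. Call
$U:\R^{\Z^d}\to\R$ \emph{$1$-Lipschitz} if
$|U(\eta)-U(\eta')|\leq\sup_x|\eta_x-\eta'_x|$ for all $\eta,\eta'$.

\begin{prop}
\label{p_mult}
Let $K_1,K_2$ be finite, with $\dist(K_1,K_2)\geq s>0$. For $i=1,2$, let
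$U_i\geq 0$ be $1$-Lipschitz and supported on~$K_i$. Then, for all
$\lambda>0$,
\begin{equation}
\label{mult}
 \IE e^{-\lambda(U_1(\phi)+U_2(\phi))}
 \leq e^{\lambda^2 g_s}\,
 \IE e^{-\lambda U_1(\phi)}\,\IE e^{-\lambda U_2(\phi)} .
\end{equation}
\end{prop}

\begin{rmk}
The closest earlier result is due to Muirhead
\cite[Proposition~2.2]{Mui}. He bounds the covariance of the
\emph{thresholds} of two increasing events by the largest
cross-covariance of the field, and deduces a sprinkled inequality with
polynomial error. The idea of working with thresholds is taken from
there, and \eqref{mult} is an exponential version of his bound. Its proof
is the classical Gaussian interpolation, as used for correlation
inequalities in~\cite{Pitt} and for concentration in, e.g., \cite{Hou}.
\end{rmk}

Section~\ref{s_connect} applies Proposition~\ref{p_mult} to percolation,
and Section~\ref{s_proofs} contains the proofs of the three statements
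above.

\section{Decay of connectivity in the excursion sets}
\label{s_connect}

We write $A\xleftrightarrow{\geq h}A'$ if some nearest-neighbor path in
$\{x:\phi_x\geq h\}$ joins $A$ to~$A'$. Boxes are understood as subsets
of~$\Z^d$, and $\partial$ is the inner vertex boundary. For integers
$L\geq 1$, put
\[
 p_L(h)=\IP\big[[0,L]^d\xleftrightarrow{\geq h}\partial[-L,2L]^d\big],
 \quad
 q_L(h)=\IP\big[[-L,L]^d\xleftrightarrow{\geq h}\partial[-2L,2L]^d\big].
\]
Rodriguez and Sznitman~\cite{RS} introduced the level
\[
 h_{**}=\inf\big\{h\in\R:\ L^\alpha q_L(h)\to 0
 \text{ for some }\alpha>0\big\},
\]
and proved that it is finite and that the connectivity decays as a
stretched exponential above it. Since the origin lies in an infinite
cluster with positive probability when $h<0$ (see~\cite{BLM}), one has
$h_{**}\geq 0$.

\begin{theo}
\label{t_connect}
Let $h>h_{**}$ and $b>1$. There are $\gamma_1,\gamma_2>0$, depending only
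on $d,h,b$, such that, for $\|x\|\geq 2$,
\begin{equation}
\label{decay}
 \IP[0\xleftrightarrow{\geq h}x]\leq
 \begin{cases}
  \gamma_1\exp(-\gamma_2\|x\|), & d\geq 4,\\[1mm]
  \gamma_1\exp\big(-\gamma_2\|x\|/\log^{b+1}\|x\|\big), & d=3.
 \end{cases}
\end{equation}
Furthermore,
\begin{equation}
\label{criterion}
 h_{**}=\inf\Big\{h>0:\ \liminf_{L\to\infty}p_L(h)
 <\frac{7}{2d\cdot 21^d}\Big\}.
\end{equation}
\end{theo}

This is \cite[Theorem~2.1]{PR}, with $\log^{b+1}$ in place of the larger
$\log^{3b}$. For the proof, \cite{PR} refers to the renormalization of
Popov and Teixeira~\cite{PT}. From~\cite{PT} we borrow the covering by
cubes, and the use of scales that slightly more than double.

\begin{proof}[Proof of Theorem~\ref{t_connect}]
Set $M=3^d\cdot 2d\cdot 7^{d-1}=2d\cdot 21^d/7$. Until the last paragraph
of the proof, $h$ is fixed, and we assume only that
\begin{equation}
\label{seed}
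 \liminf_{L\to\infty}p_L(h-\delta)<1/M
 \quad\text{for some }\delta>0 .
\end{equation}

An \emph{$L$-cube} is a set $Q=z+[0,L]^d$ with $z\in\Z^d$. Its enlargement
is $\widetilde Q=z+[-L,2L]^d$, and a \emph{crossing} of~$Q$ is a
nearest-neighbor path in $\widetilde Q$ from $Q$ to
$\partial\widetilde Q$. Define
\[
 D_Q=\min_{\pi\text{ crossing of }Q}\ \max_{y\in\pi}\,(h-\phi_y)^+,
 \qquad
 Z(L,\lambda)=M\,\IE e^{-\lambda D_{[0,L]^d}} .
\]
As a function of~$\phi$, $D_Q$ is nonnegative, $1$-Lipschitz and supported
on~$\widetilde Q$. For $t\geq 0$, we have $D_Q\leq t$ exactly when $Q$ has
a crossing on which $\phi\geq h-t$. Hence, for $\lambda>0$,
\begin{equation}
\label{compare}
 p_L(h)\leq Z(L,\lambda)/M\leq p_L(h-\delta)+e^{-\lambda\delta}.
\end{equation}

\medskip\noindent\emph{The recursion.}
We claim that, for integers $1\leq s\leq L/3$,
\begin{equation}
\label{recursion}
 Z(2L+s,2\lambda)\leq e^{\lambda^2g_s}\,Z(L,\lambda)^2 .
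\end{equation}
Let $L'=2L+s$ and $Q=[0,L']^d$. Cover $Q$ by $3^d$ \emph{inner} $L$-cubes
contained in it. Since $3L'\leq 7L$, each of the $2d$ faces of
$\widetilde Q$ is covered by $7^{d-1}$ \emph{outer} $L$-cubes, placed in
the closed half-space beyond that face. This gives $M$ pairs $(Q_1,Q_2)$
of an inner and an outer cube, and each pair satisfies
$\dist(\widetilde Q_1,\widetilde Q_2)\geq L'-2L=s$.

A crossing of $Q$ that attains $D_Q$ starts in an inner cube $Q_1$ and
ends in an outer cube~$Q_2$. It therefore contains a crossing of each,
so $2D_Q\geq D_{Q_1}+D_{Q_2}$ for this pair. Thus
\[
 e^{-2\lambda D_Q}\leq\sum_{(Q_1,Q_2)}e^{-\lambda(D_{Q_1}+D_{Q_2})} .
\]
Taking expectations, and using~\eqref{mult} and translation invariance,
we obtain~\eqref{recursion}.

\medskip\noindent\emph{The iteration.}
By \eqref{seed} and~\eqref{compare}, we can fix a large~$\lambda$ and a
small $\eps>0$ such that $Z(L_0,\lambda)\leq e^{-2\eps}$ for infinitely
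many~$L_0$. For $k\geq 0$, put
\[
 s_k=a\lceil(3/2)^k\rceil\ \text{ if } d\geq 4,
 \qquad
 s_k=a\,2^k\lceil(k+1)^b\rceil\ \text{ if } d=3 .
\]
In both cases $\sum_k 2^ks_k^{2-d}=O(1/a)$, so by~\eqref{green} we can fix
an integer $a\geq 1$ with $\lambda^2\sum_k2^{k-1}g_{s_k}\leq\eps$. Define
$L_{k+1}=2L_k+s_k$, that is,
\begin{equation}
\label{scales}
 L_n=2^n\Big(L_0+\sum_{k<n}2^{-k-1}s_k\Big).
\end{equation}
The ratio $s_n/L_n$ tends to~$0$ as $n\to\infty$, and for each~$n$ it
decreases to~$0$ as $L_0\to\infty$. So we can fix $L_0$ such that
$Z(L_0,\lambda)\leq e^{-2\eps}$ and $s_n\leq L_n/3$ for all~$n$.

With $u_k=2^{-k}\log Z(L_k,2^k\lambda)$, inequality~\eqref{recursion}
reads
\[
 u_{k+1}\leq u_k+\lambda^2\,2^{k-1}g_{s_k}.
\]
Summing, we get $u_n\leq-2\eps+\eps=-\eps$. By~\eqref{compare},
$p_{L_n}(h)\leq\exp(-\eps 2^n)$ for all~$n$.

\medskip\noindent\emph{Conclusion.}
If $L_n\leq L<L_{n+1}$, then $L\leq 3L_n$. So $[0,L]^d$ is a union of
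$3^d$ $L_n$-cubes, whose enlargements lie in $[-L,2L]^d$, and
\begin{equation}
\label{final}
 p_L(h)\leq 3^d\exp(-\eps 2^n).
\end{equation}
By~\eqref{scales}, $L_{n+1}=O(2^n)$ for $d\geq4$ and
$L_{n+1}=O(2^nn^{b+1})$ for $d=3$, while $2^n\leq L$. Therefore
$2^n\geq cL$ and $2^n\geq cL/\log^{b+1}L$, respectively, with $c>0$
independent of~$L$. Since $\IP[0\xleftrightarrow{\geq h}x]\leq p_L(h)$ for
$L=\lfloor\|x\|_\infty/2\rfloor\geq1$, we have proved~\eqref{decay} under
assumption~\eqref{seed}.

Finally, let $\hat h=\inf\{h\in\R:\liminf_L p_L(h)<1/M\}$, so that
\eqref{seed} holds for all $h>\hat h$. By translation invariance, and
because $[-L,L]^d$ is a union of $2^d$ $L$-cubes,
\[
 p_{2L}(h)\leq q_L(h)\leq 2^dp_L(h).
\]
The first inequality gives $\hat h\leq h_{**}$. The second, together
with~\eqref{final}, gives $h_{**}\leq\hat h$. Hence \eqref{decay} holds for
all $h>h_{**}$, and \eqref{criterion} follows because $p_L$ is
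nonincreasing in~$h$ and $h_{**}\geq 0$.
\end{proof}

In the route through \cite{PR,PT}, one raises the level at every scale,
and checks by induction that an additive error stays below the main term.
Here the level is changed once, in~\eqref{compare}, and the logarithm of
the recursion telescopes. The harmonic extension and the estimate of its
maximum play no role. Indeed, apart from the inequality $h_{**}\geq0$, we
used only that $\phi$ is a stationary Gaussian field whose covariance is
$O(\|x\|^{2-d})$.

Stronger results are now known, with much longer proofs, and we do not
recover them. The level $h_{**}$ equals the percolation
threshold~\cite{DGRS}. For $d=3$, the probability of reaching distance~$N$
decays at the exact exponential order $N/\log N$, see~\cite{GRS}, and
\cite{MS} for other Gaussian fields.

\section{Proofs of the decoupling inequalities}
\label{s_proofs}

Put $\tilde\phi=\phi-\xi$. For $x\in\Z^d$ and $y\in K_1$, the strong Markov
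property at time~$H$ gives
\[
 \IE(\tilde\phi_x\phi_y)
 =g(x,y)-\sum_{z\in K_1}P_x[H<\infty,\,X_H=z]\,g(z,y)=0 .
\]
So $\tilde\phi$ is independent of $\phi_{K_1}$; this is the usual Markov
property of the GFF.

\begin{proof}[Proof of Theorem~\ref{t_cond}]
On $G_\delta$ we have $|\phi-\tilde\phi|\leq\delta/2$ throughout~$K_2$,
and so
\[
 f_2(\phi-\delta)\leq f_2(\tilde\phi-\tfrac\delta2)\leq f_2(\phi)
 \leq f_2(\tilde\phi+\tfrac\delta2)\leq f_2(\phi+\delta).
\]
Let $m_\pm=\IE f_2(\tilde\phi\pm\frac\delta2)$. Conditioning the two inner
inequalities on $\phi_{K_1}$ gives
$m_-\leq\IE(f_2(\phi)\mid\phi_{K_1})\leq m_+$ on~$G_\delta$. The two outer
inequalities fail by at most~$1$ on $G_\delta^c$, so taking their
expectations gives $m_-\geq\IE f_2(\phi-\delta)-\IP[G_\delta^c]$ and
$m_+\leq\IE f_2(\phi+\delta)+\IP[G_\delta^c]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c_uncond}]
We argue as in~\cite{PR}. For the first claim, multiply \eqref{cond} by
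$f_1(\phi)\I{G_\delta}$ and integrate. Inserting or removing
$\I{G_\delta}$ changes the expectation of a $[0,1]$-valued variable by at
most $\IP[G_\delta^c]$, which accounts for the factor~$2$.

For the second claim, stop the walk on entering~$S$ to get
$\sup_{K_2}|\xi|\leq\max_S|\xi|$. For $x\in S$, the independence of $\xi$
and $\tilde\phi$ gives
\[
 \IE\xi_x^2=\IE(\xi_x\phi_x)
 =\sum_{y\in K_1}P_x[H<\infty,\,X_H=y]\,g(y,x)\leq g_s .
\]
The Gaussian tail bound and a union bound over~$S$ finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p_mult}]
View $U_i$ as a function on $\R^{K_i}$. Mollification preserves the
hypotheses and approximates $U_i$ uniformly, so we may assume that $U_i$
is smooth, with bounded first and second derivatives. The Lipschitz
condition then says that $\sum_x|\partial_xU_i|\leq1$. Thus
$F_i=e^{-\lambda U_i}$ satisfies $\sum_x|\partial_xF_i|\leq\lambda F_i$.

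Let $\phi'$ be an independent copy of~$\phi$, and for $t\in[0,1]$ put
\[
 \phi^t=t\phi+\sqrt{1-t^2}\,\phi',
 \qquad
 v(t)=\IE\big(F_1(\phi)F_2(\phi^t)\big).
\]
For $t<1$, the derivative
$\frac{d}{dt}\phi^t_y=\phi_y-t\phi'_y/\sqrt{1-t^2}$ is uncorrelated with
the field~$\phi^t$, and has covariance $g(x,y)$ with~$\phi_x$.
Differentiating~$v$ and applying Gaussian integration by parts, we find
\[
 v'(t)=\sum_{x\in K_1,\,y\in K_2}g(x,y)\,
 \IE\big(\partial_xF_1(\phi)\,\partial_yF_2(\phi^t)\big)
 \leq\lambda^2g_s\,v(t).
\]
As $v$ is continuous on $[0,1]$, it follows that
$v(1)\leq e^{\lambda^2g_s}v(0)$, which is~\eqref{mult}.
\end{proof}

\end{document}
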